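\documentclass[12pt,a4paper]{amsart}
\usepackage[text={16cm,24.5cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\relint}{relint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Totally 3-Splittable Polytopes and Configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herrmann and Joswig classified the polytopes whose coarsest regular subdivisions all have two maximal cells. We characterize the polytopes, and more generally the vector configurations, for which they all have at most three. The obstructions are minors of rank three with at most six elements. We also extend the classification for two cells to arbitrary configurations. For $k\ge4$ we determine the totally $k$-splittable polytopes in general position, and we show that for configurations no description by forbidden minors exists.
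\end{abstract}

\maketitle

\section{Introduction}

A split is a subdivision with two maximal cells. The notion goes back to the decomposition theory for finite metrics of Bandelt and Dress~\cite{BD}, and it was carried over to polytopes by Hirai~\cite{Hirai} and by Herrmann and Joswig~\cite{HJ08}. Splits give the simplest facets of the secondary polytope~\cite{GKZ}, whose facets in general correspond to the coarsest regular subdivisions. A polytope is totally splittable if there are no other facets. By the main theorem of~\cite{HJ10}, this happens exactly for the oriented matroids of simplices, polygons, prisms over simplices, crosspolytopes, and their joins.

Two restrictions are built into that theorem: the points are in convex position, and only two cells are allowed. As for the first, Nill and Padrol~\cite{NP} classified the point configurations of degree at most one, whose triangulations come from pairwise compatible splits. Padrol~\cite[Proposition~8.13]{Padrol} proved that each side of a circuit in a totally splittable point configuration has at most two elements. As for the second, Herrmann~\cite{Herrmann} introduced $k$-splits in order to sort polytopes by the complexity of the facets of their secondary polytopes; Schr\"oter~\cite{Schroeter} determined them for hypersimplices and products of simplices. This leads to the hierarchy of totally $k$-splittable polytopes. To our knowledge no level beyond $k=2$ has been characterized.

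Here we settle the level $k=3$ for arbitrary vector configurations. A planar point configuration turns out to be totally $3$-splittable unless it has two points each of which lies inside a triangle with the other as a vertex. In any dimension, the only obstruction is the same pattern in a contraction of rank three. It follows that total $3$-splittability depends on the oriented matroid only, and that it forces all subdivisions to be regular. For $k=2$ the method gives the converse of Padrol's result and a complete list of the totally splittable configurations, which contains the theorem of Herrmann and Joswig. For $k\ge4$ our answer is partial: it covers polytopes of dimension at most three and polytopes in general position. We also prove that $k=3$ is the last level at which forbidden minors can describe the configurations in the class.

The proof runs as follows. Section~\ref{sec:walls} looks at the places where a wall of a subdivision fails to continue within its hyperplane. At such a place three walls meet as in a $3$-split. The key step, Proposition~\ref{prop:tripod}, says that in the absence of the forbidden pattern these three walls extend all the way to the boundary. Hence each wall belongs to a split or to a $3$-split. Sections~\ref{sec:two} and~\ref{sec:more} treat $k=2$ and $k\ge4$.

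\section{Splits and Walls}\label{sec:walls}

Throughout, $A$ is a finite configuration of non-zero vectors which spans $\RR^r$; repetitions are allowed. A point configuration in $\RR^d$ is homogenized, so that $r=d+1$, and a polytope is identified with its vertex set. The linear dependence of a \emph{circuit} partitions it into two \emph{sides}, according to the signs of the coefficients. The circuit is \emph{positive} if one side is empty. The \emph{contraction} $A/K$ by $K\subseteq A$ consists of the non-zero images of the elements of $A$ in $\RR^r/\lin K$. A \emph{minor} is a subconfiguration of a contraction, regarded in its own span.

A \emph{subdivision} of $A$ is a polyhedral fan with support $\pos A$ whose cones, the \emph{cells}, are generated by elements of $A$. A cell is \emph{interior} if it meets $\interior\pos A$. Interior cells of codimension one and two are called \emph{walls} and \emph{ridges}, respectively. The images in $\RR^r/\lin\gamma$ of the cells containing an interior cell $\gamma$ form a complete pointed fan, the \emph{link} of $\gamma$. Its rays are generated by images of elements of $A$.

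Heights $w\colon A\to\RR$ define the \emph{envelope}
\[
E_w\ =\ \{\ell\in(\RR^r)^\star \mid \ell(a)\le w(a)\text{ for all }a\in A\}\,.
\]
If $E_w\neq\emptyset$, the cones $\pos\{a\mid\ell(a)=w(a)\}$ for $\ell\in E_w$ form a \emph{regular} subdivision, the normal fan of $E_w$. A non-trivial regular subdivision is \emph{coarsest} if it properly refines no other non-trivial regular subdivision. We use the following standard facts about secondary fans; see \cite[Chapter~5]{DRS} and \cite[\S2]{Herrmann}. Each regular subdivision is a common refinement of coarsest regular subdivisions, and its envelope is a Minkowski sum of envelopes of these. Conversely, a subdivision which is a common refinement of regular ones is regular.

\begin{remark}\label{rem:marked}
In~\cite{DRS} a subdivision also records which of the points that are not vertices belong to its cells. This only adds the coarsest subdivisions which omit a single point, the $1$-splits of~\cite{Herrmann}. It does not affect regularity, since omitted points can be lifted higher. For polytopes there is no difference at all.
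\end{remark}

For $k\ge2$, a \emph{$k$-split} is a subdivision with exactly $k$ maximal cells, all of which contain one interior cell of codimension $k-1$. The $2$-splits are the \emph{splits}. A $k$-split is a coarsest regular subdivision, the link of its common cell is the normal fan of a $(k-1)$-simplex, and the bounded faces of its envelope are the faces of such a simplex \cite[Theorem~4.9]{Herrmann}. We call $A$ \emph{totally $k$-splittable} if each coarsest regular subdivision is an $l$-split for some $l\le k$.

Let $B\subseteq A$ be a linearly independent set of $r-1$ elements. We say that $a\in B$ is \emph{forked in $B$} if there are $b,c\in A$ such that $a,b,c$ positively span the plane $\RR^r/\lin(B\setminus a)$. This depends on the oriented matroid only.

\begin{example}\label{ex:forked}
For points in the plane, $a$ is forked in $\{a,u\}$ if and only if $u$ lies in the interior of a triangle $abc$. For a $3$-polytope, $a$ is forked in $\{a,u,v\}$ if and only if the segment $uv$ crosses the relative interior of a triangle $abc$ transversally.
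\end{example}

\begin{lemma}\label{lem:circuit}
A forked element exists if and only if some circuit has a side with at least three elements.
\end{lemma}

\begin{proof}
If $a$ is forked in $B$, then a positive combination of $a,b,c$ lies in $\lin(B\setminus a)$. This gives a circuit with $a,b,c$ on one side. Conversely, let $a,b,c$ lie on one side of a circuit $X$. Extend $X\setminus b$ to a basis and remove $c$. Then $a$ is forked in the resulting set.
\end{proof}

Fix a subdivision $\Sigma$. A wall $\kappa$ \emph{ends} at a ridge $\rho\subset\kappa$ if no other wall in the hyperplane $\lin\kappa$ contains $\rho$. A \emph{tripod} at $\rho$ is a triple of walls containing $\rho$ whose images positively span the plane $\RR^r/\lin\rho$.

\begin{lemma}\label{lem:end}
If $\kappa$ ends at $\rho$, then $\kappa$ belongs to a tripod at $\rho$.
\end{lemma}

\begin{proof}
The ray opposite to the image of $\kappa$ is not a ray of the link of $\rho$. So it lies in the interior of a two-dimensional cone of the link. The rays of that cone give the other two walls.
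\end{proof}

We find ending walls by walking along a line segment.

\begin{lemma}\label{lem:walk}
Let $L$ be a linear subspace, $\mathcal U$ a set of cells each of which spans $L$, and $C$ a convex open subset of $L$ not covered by $\mathcal U$. Let $x_0$ be a point in the closure of $C$ such that $\mathcal U$ covers all points of $C$ near $x_0$. Then some $\kappa\in\mathcal U$ has a facet $\rho$ such that $\relint\rho$ meets $C$, no other cell of $\mathcal U$ contains $\rho$, and $x_0$ lies strictly on the same side of $\lin\rho$ as $\kappa$.
\end{lemma}

\begin{proof}
The uncovered part of $C$ is open in $L$. Choose $x$ in it outside the finitely many proper subspaces of $L$ that are spanned by a cell, or by a cell together with $x_0$. Let $[x_0,x']$ be the longest initial part of $[x_0,x]$ covered by $\mathcal U$. Then $x'\ne x_0$, so $x'\in C$. Let $\kappa\in\mathcal U$ contain a final piece of $[x_0,x']$. By the choice of $x$, the point $x'$ lies in the relative interior of a facet $\rho$ of $\kappa$, and the segment crosses $\lin\rho$ transversally. A second cell of $\mathcal U$ containing $\rho$ would cover the segment beyond $x'$.
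\end{proof}

\section{Totally 3-Splittable Configurations}\label{sec:three}

Our main result is the following characterization.

\begin{theorem}\label{thm:main}
For a vector configuration $A$ of rank $r$ the following are equivalent.
\begin{enumerate}
\item[(a)] $A$ is totally $3$-splittable.
\item[(b)] Each coarsest regular subdivision has at most three maximal cells.
\item[(c)] Each regular triangulation is a common refinement of splits and $3$-splits.
\item[(d)] Each subdivision, regular or not, is a common refinement of splits and $3$-splits.
\item[(e)] No linearly independent set of $r-1$ elements has two forked elements.
\item[(f)] Each minor of rank three with at most six elements is totally $3$-splittable.
\end{enumerate}
\end{theorem}

\begin{example}
Condition (e) can often be checked by hand, using Example~\ref{ex:forked}.
\begin{enumerate}
\item A planar configuration with at most one interior point is totally $3$-splittable. One in general position with two interior points is not.
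\item A $3$-polytope violating (e) has two diagonals through its interior with a common endpoint. So the regular cube and all combinatorial octahedra are totally $3$-splittable.
\item Each bipyramid over a polygon is totally $3$-splittable. Indeed, let the axis meet the polygon in $o$. Two interior diagonals with a common endpoint are diagonals $uv$ and $uv'$ of the polygon. If $v$ and $v'$ are both forked in $\{u,v,v'\}$, then $uv$ crosses $v'o$ and $uv'$ crosses $vo$. This puts the vertex $u$ inside the triangle $ovv'$, which is impossible.
\end{enumerate}
\end{example}

We begin with the necessity of (e).

\begin{lemma}\label{lem:necessary}
Let $B\subseteq A$ be linearly independent with $r-1$ elements.
\begin{enumerate}
\item If $B$ has a forked element, then some regular triangulation is not a common refinement of splits.
\item If $B$ has two forked elements, then some regular triangulation is not a common refinement of subdivisions with at most three maximal cells.
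\end{enumerate}
\end{lemma}

\begin{proof}
Let $H=\lin B$. Choose heights which are zero on $B$, generic in $(0,1)$ on $A\setminus H$, and generic and larger than a constant $M>0$ on $(A\cap H)\setminus B$. Since no circuit is contained in $B$, they induce a triangulation $T$. The form $\ell=0$ shows that $\kappa=\pos B$ is a cell of $T$.

Let $a\in B$ be forked, with $b,c$ as in the definition, and put $\rho_a=\pos(B\setminus a)$. As $\pos A+\lin\rho_a=\RR^r$, the cell $\rho_a$ is interior. Each cell containing $\rho_a$ comes from a form $\ell$ which vanishes on $B\setminus a$ and satisfies $\ell(a)\le0$ and $\ell(b),\ell(c)\le1$. Since $a,b,c$ positively span the quotient plane, these forms lie in a compact set independent of $M$. For large $M$, therefore, no cell containing $\rho_a$ has a generator in $H\setminus B$. So $\kappa$ ends at $\rho_a$, for each forked $a\in B$.

Suppose that $T$ is a common refinement of some subdivisions. One of them, $S$, has a wall containing $\kappa$. Let $a$ be forked and $y\in\relint\rho_a$. If $y$ lay in only two maximal cells of $S$, their common wall would contain a neighborhood of $y$ in $H$. This neighborhood would be covered by walls of $T$, although $\kappa$ ends at $\rho_a$. Hence $\rho_a$ lies in at least three maximal cells of $S$, and the first claim follows.

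If $a\ne a'$ are both forked and $S$ has only three maximal cells, then all three contain $\rho_a$ and $\rho_{a'}$. By convexity they all contain $\kappa$. This is impossible, since $\kappa$ lies in only two maximal cells of $T$.
\end{proof}

The converse rests on the fact that, under (e), a tripod cannot stop.

\begin{proposition}\label{prop:tripod}
Assume (e). Let $\kappa_1,\kappa_2,\kappa_3$ be a tripod at a ridge $\rho$ of a subdivision $\Sigma$. Put $F=\lin\rho$ and $W_i=F+\kappa_i$. Then each $W_i\cap\pos A$ is a union of walls of $\Sigma$. Consequently, the half-hyperplanes $W_1,W_2,W_3$ cut $\pos A$ into a $3$-split of $A$ which is refined by $\Sigma$.
\end{proposition}

\begin{proof}
\emph{Step 1: $F\cap\pos A$ is a union of ridges.} Call a ridge in $F$ \emph{good} if, for each $i$, it lies in a wall contained in $W_i$. The ridge $\rho$ is good. Suppose that the good ridges do not cover $F\cap\interior\pos A$. By Lemma~\ref{lem:walk} some good ridge $\rho'$ has an interior facet $\gamma$ which lies in no other good ridge.

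The link of $\gamma$ is a complete pointed fan in $\RR^3$. We denote images in this space by bars. Choose $p\in A$ in $\rho'\setminus\gamma$. Each $\overline W_i$ is a half-plane bounded by $\RR\bar p$, and it contains a two-dimensional cone of the link with ray $\pos\bar p$. Starting there, pass from one two-dimensional cone of the link to the next within the plane $\lin\overline W_i$, moving away from $\bar p$.

Suppose that this chain stops at a ray $\pos\bar q$ in the open half-plane, where $q\in A$. Then a wall ends at the corresponding ridge. Modulo $\lin(\gamma\cup\{q\})$ this wall has the direction of $p$. Let $B$ consist of $p$, $q$ and a basis of $\lin\gamma$ taken from $A$. Lemma~\ref{lem:end} shows that $p$ is forked in $B$. Since $q\in W_i\setminus F$, the walls at $\rho'$ in the other two half-hyperplanes show that $q$ is forked in $B$. This contradicts (e).

So all three chains reach $-\bar p$. Their last cones lie in three different planes through $\RR\bar p$, and any two of them intersect precisely in $\pos(-\bar p)$. This ray is therefore a face of each of them. It corresponds to a second good ridge containing $\gamma$, a contradiction. Taking closures completes Step~1.

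\emph{Step 2: $W_1\cap\pos A$ is a union of walls.} Let $H=\lin W_1$, and let $f$ be a linear form on $H$ with kernel $F$ which is non-negative on $\kappa_1$. A cell whose relative interior meets a union of cells is contained in that union. So, by Step~1, no wall in $H$ has points on both sides of $F$. Thus it suffices to show that the walls in $H$ cover $C=(W_1\setminus F)\cap\interior\pos A$.

Suppose not, and apply Lemma~\ref{lem:walk} with $x_0\in\relint\rho$. We obtain a wall $\kappa'\subset H$ which ends at a ridge $\rho'$ meeting $C$. Let $f'$ be a linear form on $H$ with kernel $F'=\lin\rho'$ which is non-negative on $\kappa'$; the lemma gives $f'(x_0)>0$. By Lemma~\ref{lem:end} the wall $\kappa'$ belongs to a tripod at $\rho'$. Step~1, applied to this tripod, shows that $F'\cap\pos A$ is a union of ridges. As $\rho\not\subseteq F'$, the relative interior of $\rho$ misses $F'$, and hence
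\begin{equation}\label{eq:sign}
f'\ge0\quad\text{on }\rho\,.
\end{equation}

Choose a basis $B_0\subseteq A\cap\rho$ of $F$, and an element $a\in A\cap\rho'$ with $f(a)>0$. Then $B=B_0\cup\{a\}$ is a basis of $H$. The walls $\kappa_2$ and $\kappa_3$ show that $a$ is forked in $B$.

Now take $b',c'\in A\setminus F'$ on the other two walls of the tripod at $\rho'$. They lie on opposite sides of $H$, and some positive combination $z$ of them satisfies $z\in H$ and $f'(z)<0$. Write $z=\sum_{v\in B}z_vv$. Since $f'(a)=0$, we have
\[
0\ >\ f'(z)\ =\ \sum_{v\in B_0}z_vf'(v)\,.
\]
By~\eqref{eq:sign} there is $v\in B_0$ with $z_v<0$. Then $z-z_vv$ is a positive combination of $v,b',c'$ which lies in $\lin(B\setminus v)$. So $v$ is forked in $B$ as well, contradicting (e).

The same argument applies to $W_2$ and $W_3$. Hence the three sectors between the $W_i$ meet $\pos A$ in unions of cells of $\Sigma$, and these intersections are generated by elements of $A$. They have the interior cell $F\cap\pos A$ in common, so they form a $3$-split.
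\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Splits and $3$-splits are regular, so (d) implies (a). Clearly (a) implies (b) and (c). Either of (b) and (c) makes each regular triangulation a common refinement of subdivisions with at most three maximal cells. So either implies (e), by Lemma~\ref{lem:necessary}.

Assume (e). Let $\kappa$ be a wall of an arbitrary subdivision $\Sigma$, and let $H=\lin\kappa$. If the walls in $H$ cover $H\cap\interior\pos A$, then $H$ defines a split refined by $\Sigma$. Otherwise Lemma~\ref{lem:walk}, with $x_0\in\relint\kappa$, yields a wall $\kappa'\subset H$ ending at a ridge $\rho'$ such that $x_0\in\lin\rho'+\kappa'$. By Lemma~\ref{lem:end} and Proposition~\ref{prop:tripod} we get a $3$-split refined by $\Sigma$ with a wall containing $x_0$, and thus $\kappa$. Take the common refinement of the subdivisions obtained in this way for all $\kappa$. It is refined by $\Sigma$, and no wall of $\Sigma$ meets the interior of one of its maximal cells. So it equals $\Sigma$, which proves (d).

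It remains to treat (f). A set with two forked elements in a minor extends to such a set in $A$: add a basis of the contracted subspace, and a basis of the quotient by the span of the elements involved. So (e) passes to minors, and it implies (f). Conversely, let $a$ and $a'$ be forked in $B$, by means of $b,c$ and $b',c'$. The images of these at most six elements in $A/(B\setminus\{a,a'\})$ form a minor of rank three which violates (e), and hence (a).
\end{proof}

\begin{corollary}
Total $3$-splittability depends only on the oriented matroid, and it passes to minors. All subdivisions of a totally $3$-splittable configuration are regular. For such a point configuration the oriented matroid determines the face lattice of the secondary polytope.
\end{corollary}

\begin{proof}
The first sentence follows from (e), and the second from (d). The third follows with Remark~\ref{rem:marked}, because the oriented matroid determines the poset of all subdivisions \cite[\S4.1]{DRS}.
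\end{proof}

\begin{remark}
If $\pos A=\RR^r$, the envelopes are the polytopes with outer normals in $A$. Then (e) holds if and only if all of them are Minkowski sums of segments and triangles. Poullot~\cite{Poullot} proved a result of this kind for the deformations of the zonotope of a $K_4$-free graph.
\end{remark}

\section{Totally Splittable Configurations}\label{sec:two}

For $k=2$ the criterion can be turned into a list. We call $A$ a \emph{direct sum} if it is the union of non-empty subconfigurations with independent spans, and \emph{connected} if there is no such decomposition into two parts. Direct sums of point configurations are joins. In a connected configuration any two elements lie in a common circuit.

\begin{theorem}\label{thm:two}
For a vector configuration $A$ the following are equivalent.
\begin{enumerate}
\item[(a)] Each regular triangulation is a common refinement of splits.
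\item[(b)] Each subdivision is a common refinement of splits.
\item[(c)] Each side of each circuit has at most two elements.
\item[(d)] Up to positive rescaling and repetition of vectors, $A$ is a direct sum of configurations of the following types, where $p,u_1,\dots,u_m$ are linearly independent and $m\ge0$:
\begin{enumerate}
\item[(P)] sets of points on the boundary of a convex polygon;
\item[(L)] subsets of $\{p,-p\}\cup(u_1+\RR p)\cup\dots\cup(u_m+\RR p)$;
\item[(C)] subsets of $\{p,\ u_1,\,p-u_1,\ \dots,\ u_m,\,p-u_m\}$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Total $2$-splittability follows from (b) and implies (a), so it is equivalent to both. For point configurations, the necessity of (c) is Padrol's result mentioned in the introduction, and the types (P) and (L) occur in~\cite{NP}. Connected matroids with only small circuits are described in~\cite{Maia}; we prove directly what we need.

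\begin{lemma}\label{lem:book}
Let $A$ be connected of rank at least four, and let all its circuits have three or four elements. Then $A\subset E_1\cup\dots\cup E_m$, where $E_1,\dots,E_m$ are $m\ge3$ two-dimensional subspaces through a common vector $p\neq0$, independent modulo $p$, each containing at least two elements of $A\setminus\RR p$.
\end{lemma}

\begin{proof}
Let $U\ne\RR^r$ be a non-zero subspace spanned by elements of $A$. By connectedness there is a minimal set $Y\subseteq A\setminus U$ whose span contains a non-zero vector $z\in U$; clearly $\#Y\ge2$. If $S$ is the support of $z$ in a basis of $U$ taken from $A$, then $S\cup Y$ is a circuit. Therefore
\begin{equation}\label{eq:support}
\#S\le2\,,\quad\text{and}\quad \#S=2\ \text{ implies }\ \#Y=2\,.
\end{equation}

There is a circuit with four elements. Otherwise connectedness gives two three-element circuits which share one element and span different planes, and their other four elements form a circuit after all. Apply~\eqref{eq:support} to the span $U$ of a four-element circuit and to the four bases contained in it. The vector $z$ is not parallel to an element of the circuit, as it would have full support in the basis omitting that element. So $z$ is a combination of exactly two elements $a_1,a_1'$. The basis omitting $a_1$ shows that $z$ is also a combination of the other two, $a_2,a_2'$. Moreover $\#Y=2$. With $p=z$ we have found three planes as in the statement, except that they need not cover $A$.

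Extend them to a maximal such family $E_1,\dots,E_m$. Pick $a_i,a_i'\in A$ in $E_i\setminus\RR p$, and now let $U=E_1+\dots+E_m$. For each index $l$ and all choices $c_i\in\{a_i,a_i'\}$ the set $\{a_l,a_l'\}\cup\{c_i\mid i\ne l\}$ is a basis of $U$. We use these bases to expand a vector $x\in U\setminus\RR p$.

If $x\in E_i$, choose $l\ne i$ and $c_i$ not parallel to $x$. Then $x$ has support $\{c_i,a_l,a_l'\}$.

If $x$ lies in no $E_i$, then modulo $p$ it has non-zero components in two planes $E_i$ and $E_j$. Choose $l\notin\{i,j\}$, and let $y$ be the part of the expansion of $x$ that lies in $E_l$. Switching $c_i$ or $c_j$ changes $y$ by $\delta_ip$ or $\delta_jp$, with $\delta_i,\delta_j\ne0$. Among $0,\delta_i,\delta_j,\delta_i+\delta_j$ there are at least three distinct numbers. So $y$ takes at least three values on a line parallel to $p$, and one of them lies on neither $\RR a_l$ nor $\RR a_l'$. For this choice the support of $x$ has at least four elements.

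As there is no circuit with five or more elements, $A\cap U$ lies in the union of the $E_i$. If $U\ne\RR^r$, then \eqref{eq:support} and the two cases above force $z\in\RR p$. Taking $S=\{a_1,a_1'\}$ gives $\#Y=2$. But then $\lin Y$ could be added to the family, which contradicts maximality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Clearly (b) implies (a), and (a) implies (c) by Lemmas~\ref{lem:necessary} and~\ref{lem:circuit}. Under (c) there is no forked element, so by Lemma~\ref{lem:end} no wall ever ends. By Lemma~\ref{lem:walk} each wall then extends to a split, and (b) follows as in the proof of Theorem~\ref{thm:main}.

Assume (d). In type (P) no point lies inside a triangle, which gives (c). In types (L) and (C), a circuit either lies in one plane $\lin\{p,u_i\}$ or consists of two pairs from different planes. In the first case it has at most three elements, and it is not a positive triple. In the second case both sides have two elements. So (c) holds.

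Now assume (c). We may suppose that $A$ is connected, that $r\ge2$, and that no element is a positive multiple of another.

\emph{Case 1: $A$ contains two opposite vectors $\pm p$.} Replacing $p$ by $-p$ in a circuit moves it to the other side. So a circuit through $p$ has at most one further element on each side. By connectedness each $a\in A\setminus\RR p$ lies in a circuit $\{p,a,a'\}$, and $a,a'$ are on the same side of $\RR p$ in the plane $\lin\{p,a\}$. An element on the opposite side would form a positive three-element circuit with one of $a,a'$ and one of $\pm p$. Thus each of these planes meets $A$ in a closed half-plane bounded by $\RR p$.

The planes are independent modulo $p$. Otherwise a minimal dependent family gives a relation $\lambda_1a_1+\dots+\lambda_sa_s=\mu p$ with $s\ge3$. After replacing $a_1$ by $a_1'$ if necessary we have $\mu\ne0$, and this is a circuit through $p$ with at least four elements. Hence $A$ is of type (L).

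\emph{Case 2: there are no opposite vectors.} Then each circuit has three or four elements and none is positive. So $A$ is a point configuration after rescaling. For $r=2$ it is of type (L).

For $r=3$ it is of type (P) unless it has an interior point $p$. In that case $A/p$ positively spans the plane without containing a positive triple. So the other points lie on two lines through $p$, with points on all four rays. If one ray carried two points, the one nearer to $p$ would lie inside a triangle. So $A$ is of type (C).

For $r\ge4$ apply Lemma~\ref{lem:book}. Two elements $a,a'\in E_i\setminus\RR p$ satisfy $p=\alpha a+\alpha'a'$, and $\alpha\alpha'<0$ holds if and only if they are on the same side of $\RR p$. Two such pairs from different planes form a circuit. By (c), either both pairs have $\alpha\alpha'<0$, or all four coefficients have the same sign. If the first alternative occurs once, it holds for all pairs, and $A$ is of type (L). Otherwise each $E_i\setminus\RR p$ contains exactly two elements, and we may assume that $p=a_i+a_i'$ for all $i$. As $-p\notin A$, this is type (C).
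\end{proof}

\begin{remark}
In convex position no three points are collinear. The connected configurations of types (P), (L) and (C) are then points, polygons, prisms over simplices and crosspolytopes, up to oriented matroid equivalence. This recovers \cite[Theorem~9]{HJ10}.
\end{remark}

\section{More Than Three Cells}\label{sec:more}

The link of the common cell of an $l$-split gives a positive circuit with $l$ elements in a contraction of $A$. Hence $A$ has a circuit with at least $l$ elements on one side. If no side has more than three elements, it follows that total $k$-splittability is the same for all $k\ge3$. This applies to planar point configurations and to $3$-polytopes, and so Theorems~\ref{thm:main} and~\ref{thm:two} settle all $k$ for these. In general position there is a complete list in every dimension.

\begin{theorem}
Let $k\ge3$, and let $P$ be a $d$-polytope with $d\ge2$ and no $d+1$ vertices on a hyperplane. Then $P$ is totally $k$-splittable if and only if it is a simplex, a polygon, a combinatorial octahedron, or a polytope with $d+2$ vertices whose circuit has at most $k$ elements on each side.
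\end{theorem}

\begin{proof}
Simplices are trivial. With $d+2$ vertices, the only non-trivial subdivisions are the two triangulations, and each is an $l$-split where $l$ is the size of one side of the circuit. So let $P$ have $n\ge d+3$ vertices. Each circuit has $d+2$ elements.

Suppose that a circuit $X$ has four elements $v_1,\dots,v_4$ on one side. Put $K=X\setminus\{v_1,\dots,v_4\}$, and let $x\notin X$ be another vertex. Take heights zero on $K$ and one on the $v_i$. The forms $\ell$ which vanish on $K$ and satisfy $\ell(v_i)\le1$ for all $i$ make up a tetrahedron. The function $\ell\mapsto\ell(x)$ is not constant on any of its edges, since otherwise $x\in\lin(K\cup\{v_i,v_j\})$ for some $i,j$. Let $w(x)$ be the second largest of its values at the four vertices, and choose all remaining heights large. The face of $E_w$ on which $\ell$ vanishes on $K$ is then a pyramid over a quadrangle.

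If $P$ were totally $k$-splittable, this face would be a Minkowski sum of bounded faces of envelopes of $l$-splits, that is, of simplices. But pyramids are indecomposable \cite[\S15.1]{Gruenbaum}: all their summands are points or homothetic copies. So a totally $k$-splittable $P$ has no side with more than three elements. Consequently $d\le4$, and $P$ is totally $3$-splittable.

It remains to evaluate (e). In general position, $a$ is forked in $B$ if and only if $B\setminus a$ is not the vertex set of a face. So (e) says that no two non-faces with $d-1$ vertices share $d-2$ of them. For $d=2$ this always holds. For $d=3$ it says that the non-edges form a matching. Then $\binom n2-(3n-6)\le n/2$, whence $n=6$, and the graph of $P$ is that of the octahedron; conversely, an octahedron satisfies the condition.

For $d=4$ all sides have exactly three elements. Any seven vertices thus span a neighborly $4$-polytope, which is combinatorially the cyclic polytope \cite[\S7.2]{Gruenbaum}. By Gale's evenness condition $\{1,3,5\}$ and $\{1,3,6\}$ are non-faces of it, and hence of $P$. So (e) fails.
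\end{proof}

One might hope that Theorem~\ref{thm:main} extends to all $k$, with a longer list of forbidden minors. This is not so.

\begin{proposition}\label{prop:counter}
There is a totally $4$-splittable configuration of seven points in $\RR^3$ with a subconfiguration which is not totally $k$-splittable for any $k$. In particular, for no $k\ge4$ can the totally $k$-splittable configurations be described by forbidden minors.
\end{proposition}

\begin{proof}
Let $v_1,\dots,v_4$ be the vertices of a tetrahedron, and put
\[
v_5=\tfrac12(v_2+v_3)\,,\qquad v_6=\tfrac12(v_2+v_4)\,,\qquad v_7=\tfrac16(v_1+3v_2+v_3+v_4)\,.
\]
Up to positive scaling, these three relations give the Gale dual
\begin{gather*}
g_1=(0,0,1)\,,\quad g_2=(1,1,3)\,,\quad g_3=(1,0,1)\,,\quad g_4=(0,1,1)\,,\\
g_5=(-1,0,0)\,,\quad g_6=(0,-1,0)\,,\quad g_7=(0,0,-1)\,.
\end{gather*}
By \cite[Theorem~3.1 and Lemma~3.2]{BGS}, the facets of the secondary polytope correspond to the rays of the chamber complex. The maximal cells for a ray are the complements of the independent sets whose positive hulls contain it in their relative interior.

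Here the rays are the $g_i$ and the crossings of two cones $\pos\{g_i,g_j\}$. The crossings come from the planes spanned by the $v_i$ with exactly two points on each side. These are the planes $127$, $137$, $147$, $367$, $457$ and $156$, and they give the rays $g_1$, $(0,1,3)$, $(1,0,3)$ and $(1,1,2)$. The complete list is as follows.
\[
\begin{array}{ll@{\qquad\qquad}ll}
\toprule
\text{ray}&\text{complements}&\text{ray}&\text{complements}\\
\midrule
g_i\ (i=5,6,7)& i & g_1& 1,\ 35,\ 46,\ 256\\
g_3& 3,\ 267 & g_2& 2,\ 134,\ 345,\ 346\\
g_4& 4,\ 257 & (0,1,3)& 14,\ 25,\ 46,\ 345\\
(1,1,2)& 27,\ 34 & (1,0,3)& 13,\ 26,\ 35,\ 346\\
\bottomrule
\end{array}
\]
The left half consists of three $1$-splits and three splits. Each subdivision in the right half has four maximal cells, which meet exactly in the interior point $v_7$; so it is a $4$-split. Thus the configuration is totally $4$-splittable.

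Now delete $v_2$. We have $v_7=\frac16(v_1+v_2+2v_5+2v_6)$. So $v_7$ lies beyond the facet $156$ of the pyramid $13456$, and beneath its other four facets. The six points are in convex position, and pulling $v_7$ gives the regular subdivision with maximal cells $34567$, $1347$, $1357$ and $1467$. The secondary fan has dimension two modulo linear functions, and the cell $34567$ imposes one equation. Hence this subdivision is coarsest. It has four maximal cells but no interior vertex, so it is not an $l$-split for any $l$.
\end{proof}

\begin{remark}
We do not have a characterization of total $k$-splittability for $k\ge4$ in special position, except in the cases listed at the beginning of this section. The seven points above are not in convex position. We do not know whether, for $k\ge4$, a subpolytope of a totally $k$-splittable polytope is again totally $k$-splittable.
\end{remark}

\begin{thebibliography}{99}

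\bibitem{BD} H.-J. Bandelt and A. Dress, \emph{A canonical decomposition theory for metrics on a finite set}, Adv. Math. \textbf{92} (1992), 47--105.

\bibitem{BGS} L. J. Billera, I. M. Gel$'$fand, and B. Sturmfels, \emph{Duality and minors of secondary polyhedra}, J. Combin. Theory Ser. B \textbf{57} (1993), 258--268.

\bibitem{DRS} J. A. De Loera, J. Rambau, and F. Santos, \emph{Triangulations: Structures for algorithms and applications}, Springer, 2010.

\bibitem{GKZ} I. M. Gel$'$fand, M. M. Kapranov, and A. V. Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem{Gruenbaum} B. Gr\"unbaum, \emph{Convex polytopes}, second ed., Springer, 2003.

\bibitem{Herrmann} S. Herrmann, \emph{On the facets of the secondary polytope}, J. Combin. Theory Ser. A \textbf{118} (2011), 425--447.

\bibitem{HJ08} S. Herrmann and M. Joswig, \emph{Splitting polytopes}, M\"unster J. Math. \textbf{1} (2008), 109--141.

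\bibitem{HJ10} S. Herrmann and M. Joswig, \emph{Totally splittable polytopes}, Discrete Comput. Geom. \textbf{44} (2010), 149--166; arXiv:0901.0231.

\bibitem{Hirai} H. Hirai, \emph{A geometric study of the split decomposition}, Discrete Comput. Geom. \textbf{36} (2006), 331--361.

\bibitem{Maia} B. Maia, Jr., \emph{Connected matroids with a small circumference}, Discrete Math. \textbf{259} (2002), 147--161.

\bibitem{NP} B. Nill and A. Padrol, \emph{The degree of point configurations: Ehrhart theory, Tverberg points and almost neighborly polytopes}, European J. Combin. \textbf{50} (2015), 159--179.

\bibitem{Padrol} A. Padrol, \emph{Neighborly and almost neighborly configurations, and their duals}, Ph.D. thesis, 2013; arXiv:1304.7186.

\bibitem{Poullot} G. Poullot, \emph{Deformation cones of graphical zonotopes for $K_4$-free graph}, arXiv:2404.02669.

\bibitem{Schroeter} B. Schr\"oter, \emph{Multi-splits and tropical linear spaces from nested matroids}, Discrete Comput. Geom. \textbf{61} (2019), 661--685.

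\end{thebibliography}

\end{document}
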